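\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\rt}{\mathsf{RT}}
\newcommand{\coh}{\mathsf{COH}}
\newcommand{\emo}{\mathsf{EM}}
\newcommand{\gst}{\mathsf{GST}_1}
\newcommand{\BS}{\mathsf{B}\Sigma}
\newcommand{\IS}{\mathsf{I}\Sigma}
\newcommand{\sub}[1]{\Sigma^0_{#1}\text{-}\mathsf{Subset}}
\newcommand{\dsub}[1]{\Delta^0_{#1}\text{-}\mathsf{Subset}}
\newcommand{\Ecal}{\mathcal{E}}
\newcommand{\Fcal}{\mathcal{F}}
\newcommand{\Rcal}{\mathcal{R}}
\newcommand{\halt}{\operatorname{Halt}}
\newcommand{\uh}{{\upharpoonright}}
\renewcommand{\setminus}{\smallsetminus}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
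\newtheorem{question}[theorem]{Question}

\begin{document}

\title[Bounding the pigeonhole hierarchy]{Bounding the pigeonhole hierarchy\\ in reverse mathematics}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The $\Sigma^0_n$ subset principle asserts that, for every $\Sigma^0_n$ set, some infinite set lies inside it or inside its complement. Together with cohesiveness, its second level is equivalent to the Ginsburg-Sands theorem for $T_1$ spaces, which is strictly stronger than Ramsey's theorem for pairs. We prove that for every $n \geq 2$, adding to $\rca + \BS^0_n$ the $\Sigma^0_n$ subset principle, cohesiveness, weak K\"onig's lemma and the Erd\H{o}s-Moser theorem for arbitrarily many colors yields no new $\Pi^1_1$ consequence. The case $n = 2$ answers a question of Le Hou\'erou, Levy Patey and Mimouni, shows that the first-order part of the Ginsburg-Sands theorem for $T_1$ spaces is $\BS_2$, and strengthens Hwang's conservation theorem for Ramsey's theorem for pairs.
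\end{abstract}

\maketitle

\section{Introduction}

Reverse mathematics compares theorems through the axioms needed to prove them. The comparison takes place in second-order arithmetic, over the weak theory $\rca$ (see~\cite{Simpson}). A theorem about infinite sets can be measured by the sets whose existence it implies. It can also be measured by its \emph{first-order part}, that is, the set of its consequences in the language of first-order arithmetic. The usual scale for the second measure consists of the induction and bounding schemes
\[
\IS_1 < \BS_2 < \IS_2 < \BS_3 < \cdots
\]
Upper bounds on this scale come from conservation theorems. A theory is \emph{$\Pi^1_1$-conservative} over another one if each of its $\Pi^1_1$ consequences is provable in the latter.

For Ramsey-type statements, conservation over a bounding scheme has proved much harder to obtain than conservation over the next induction scheme. For Ramsey's theorem for pairs and two colors ($\rt^2_2$), more than twenty years separate the two results. This article takes the same step for a whole hierarchy of principles.

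\subsection{The pigeonhole hierarchy}

The infinite pigeonhole principle for two colors is provable in $\rca$. It gains strength when the coloring is only required to be definable.

\begin{definition}[Subset principles]
Let $n \geq 1$. $\sub{n}$ is the scheme asserting, for each $\Sigma^0_n$ formula $\varphi(x)$ with parameters, the existence of an infinite set $G$ such that $(\forall x \in G)\varphi(x)$ or $(\forall x \in G)\neg\varphi(x)$. $\dsub{n}$ is its restriction to $\Delta^0_n$ predicates.
\end{definition}

The cohesiveness principle $\coh$ asserts, for every sequence of sets $C_0, C_1, \dots$, the existence of an infinite set which, for each $i$, is almost included in $C_i$ or almost disjoint from it. By the work of Cholak, Jockusch and Slaman~\cite{CJS}, Mileti~\cite{Mileti}, and Chong, Lempp and Yang~\cite{CLY}, $\rt^2_2$ is equivalent to $\coh + \dsub{2}$ over $\rca$.

The next level comes from topology. The Ginsburg-Sands theorem for $T_1$ spaces says that an infinite $T_1$ space has an infinite subspace whose topology is discrete or cofinite. Let $\gst$ be its formulation for countable second-countable spaces. Benham, DeLapo, Dzhafarov, Solomon and Villano~\cite{Benham} proved that
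\[
\rca \vdash \gst \leftrightarrow (\coh \wedge \sub{2}),
\]
and that $\gst$ lies strictly between $\rt^2_2$ and $\aca$.

Monin and Patey~\cite{MP1,MP2} developed forcing notions which control the iterated jumps of solutions to the pigeonhole principle. Le Hou\'erou, Levy Patey and Mimouni~\cite{LLM} then studied the whole hierarchy. They proved that for $n \geq 2$, $\rca + \IS^0_n + \sub{n}$ is $\Pi^1_1$-conservative over $\rca + \IS^0_n$. In the other direction, they showed that $\rca + \dsub{n+1}$ is not $\Pi^1_1$-conservative over $\rca + \BS^0_n$.

\subsection{The Erd\H{o}s-Moser theorem}

The Erd\H{o}s-Moser theorem ($\emo$) provides an infinite transitive subtournament of any infinite tournament. It is the two-color case of the following statement.

\begin{definition}[Fallow set]
A set $H$ is \emph{fallow} for a coloring $c$ of pairs if $c(x,z) \in \{c(x,y), c(y,z)\}$ for all $x < y < z$ in $H$. $\emo_{<\infty}$ is the statement ``For every $\ell$, every coloring $c : [\mathbb{N}]^2 \to \ell$ has an infinite fallow set.''
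\end{definition}

Kreuzer~\cite{Kreuzer} proved that $\emo$ implies $\BS^0_2$. Towsner and Yokoyama~\cite{TY} proved that $\emo_{<\infty}$ is $\Pi^1_1$-conservative over $\rca + \IS^0_2$ and does not imply $\IS^0_2$. Ikari and Yokoyama~\cite{IY} gave another proof of this conservation theorem.

\subsection{Conservation over the bounding schemes}

Hirst~\cite{Hirst} showed that $\rt^2_2$ implies $\BS^0_2$, and Cholak, Jockusch and Slaman~\cite{CJS} showed that it is $\Pi^1_1$-conservative over $\rca + \IS^0_2$. The gap was narrowed by Chong, Slaman and Yang~\cite{CSY2}, by Patey and Yokoyama~\cite{PY}, and by Le Hou\'erou, Levy Patey and Yokoyama~\cite{LLY1,LLY2}. It was recently closed by Hwang, who proved that $\rca + \rt^2_2$ is $\Pi^1_1$-conservative over $\rca + \BS^0_2$ (see~\cite[Section~4]{PateyOVW}). Patey~\cite{PateyOVW} obtained the same conclusion for the ordered variable word theorem in dimension zero.

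Since $\rt^2_2$ does not imply $\sub{2}$, Hwang's theorem does not settle the following question, left open by Le Hou\'erou, Levy Patey and Mimouni~\cite{LLM}.

\begin{question}\label{q:main}
Is $\rca + \sub{2}$ $\Pi^1_1$-conservative over $\rca + \BS^0_2$?
\end{question}

We give a positive answer, at every level of the hierarchy.

\begin{theorem}[Main theorem]\label{thm:main}
For every $n \geq 2$, the theory
\[
\wkl + \BS^0_n + \sub{n} + \coh + \emo_{<\infty}
\]
is $\Pi^1_1$-conservative over $\rca + \BS^0_n$.
\end{theorem}

By the non-conservation result of~\cite{LLM}, $\sub{n}$ cannot be replaced here by the next principle of the hierarchy, $\dsub{n+1}$.

\begin{corollary}\label{cor:fo}
Over $\rca$, each of $\gst$, $\sub{2}$ and $\emo_{<\infty}$ has first-order part exactly $\BS_2$. So does their conjunction with weak K\"onig's lemma.
\end{corollary}

Our starting point is the idea by which Patey~\cite{PateyDom} separated $\emo$ from the atomic model theorem. When a construction meets a choice that its oracle cannot make, it carries out all the options side by side and selects one afterwards. In particular, it keeps one finite extension for each partition of a finite set, and it keeps every part of a cover of the reservoir.

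We apply this idea to the instance itself. We decide the jump of the future solution without looking at the instance, by keeping an extension for each coloring of a finite set, with more and more colors. These extensions form a hypergraph of infinite chromatic number. Selecting among them is again a pigeonhole problem, located one jump higher, so the selection can be postponed once more. After $n-1$ rounds, a $\Sigma^0_n$ instance has become $\Sigma^0_1$ and can be solved directly. No forcing relation beyond $\Sigma^0_1$ and $\Pi^0_1$ formulas is needed. To carry out a round without $\Sigma^0_2$ induction, we prove that a whole block of formulas can be decided at once, for all colorings in parallel (Lemma~\ref{lem:block}).

Several other ingredients are borrowed. Deciding formulas by blocks along a cut follows Chong, Slaman and Yang~\cite{CSY1}. Applying the Simpson-Smith theorem to a tree computable from the jump is an idea of Belanger~\cite{Belanger}, which was combined in~\cite{LLY1} with the first-jump control of~\cite{CJS}. Reservoirs restricted to a partition regular class appear in~\cite{Dorais,MP1}. The backward thinning in Lemma~\ref{lem:block} is modeled on the proof of the finite grouping principle by Ko{\l}odziejczyk and Yokoyama~\cite{KY}. Hwang's theorem is not used below. We know it through its statement in~\cite{PateyOVW} and have not seen its proof, so we claim no priority for any technique the two arguments may share.

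We first treat $\Sigma^0_1$ instances in Section~\ref{sect:first}. We then show how to gain one jump in Section~\ref{sect:jump}, and iterate in Section~\ref{sect:combined}.

\subsection{Definitions and notation}

\emph{Models, sets}.
Throughout, $M$ is a countable model of $\IS_1$. The letters $m$ and $n$ denote standard integers, and other numbers range over $M$ unless stated otherwise. A subset of $M$ is \emph{finite} if it is coded in $M$, and \emph{infinite} if it is unbounded. Strings and colorings of finite sets are also coded in $M$. A set $X$ is \emph{regular} if $X \cap [0,b)$ is finite for every $b$. Its characteristic string of length $b$ is then written $X \uh b$. We write $E < F$ if each element of $E$ is smaller than each element of $F$. A set is \emph{$g$-homogeneous} if $g$ is constant on it, so the empty set is homogeneous.

\smallskip
\emph{Definability, jump}.
Formulas may have number parameters. We write $\BS_m(X)$ if $(M,X)$ satisfies $\Delta_0(X)$ induction and $\Sigma_m(X)$ bounding. Let $J(e,\sigma)$ mean that the $e$th oracle machine halts on input $e$ within $|\sigma|$ steps, with the string $\sigma$ as oracle. The \emph{jump} of a regular set $X$ is $X' = \{e : (\exists u) J(e, X \uh u)\}$. We use the following standard facts, in which $m \geq 1$ (see~\cite[Chapter~I]{HP}, \cite{SS} and~\cite[Section~2]{IY}).

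\begin{itemize}
\item[(F1)] Assume $\BS_m(X)$. The $\Delta_1(X)$ relations are closed under Boolean operations and bounded quantification. If $Y$ is $\Delta_1(X)$, then $Y$ is regular, every relation $\Sigma_n(X \oplus Y)$ with $n \geq 1$ is $\Sigma_n(X)$, and $\BS_m(X \oplus Y)$ holds.
\item[(F2)] Assume $\BS_{m+1}(X)$. Then the $\Delta_1(X)$ sets form a model of $\rca + \BS^0_{m+1}$, and $\BS_m(X')$ holds.
\item[(F3)] Assume that $X$ is regular and $X'$ is $\Delta_1(V)$. Then every $\Sigma_1(X)$ relation is $\Delta_1(V)$, by the normal form theorem. Hence every $\Sigma_{m+1}(X)$ relation is $\Sigma_m(V)$, and $\BS_m(V)$ implies $\BS_{m+1}(X)$.
\end{itemize}

\smallskip
\emph{Trees, coded models}.
The \emph{columns} of a set $R$ are the sets $R_i = \{x : \langle i,x \rangle \in R\}$. We rely on two classical results about weak K\"onig's lemma. The first one is the formalized low basis theorem, applied to a tree whose paths code models of $\wkl$ (see~\cite[Section~2]{IY} for this form).

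\begin{theorem}[H\'ajek~\cite{Hajek}]\label{thm:coded}
Let $m \geq 2$ and assume $\BS_m(Z)$. There is a set $R$ such that $\BS_m(R)$ holds, $R_0 = Z$, and $(M, \{R_i : i \in M\}) \models \wkl$.
\end{theorem}

\begin{theorem}[Simpson and Smith~\cite{SS} for $m = 1$, H\'ajek~\cite{Hajek} for $m \geq 2$]\label{thm:path}
Let $m \geq 1$ and assume $\BS_m(Z)$. Every infinite $\Delta_1(Z)$ binary tree has a path $P$ such that $\BS_m(Z \oplus P)$ holds.
\end{theorem}

\section{The weakness of the first level}\label{sect:first}

The main theorem will be proved by induction on the level. For the induction to go through, a solution must be more than infinite: it must include arbitrarily late members of a prescribed family of finite sets. In this section we formulate the stronger statement and prove its first case.

\subsection{Large hypergraphs}

\begin{definition}[Hypergraph]
A \emph{hypergraph} $\Ecal$ is a set of finite sets, called \emph{edges}, each having at least two elements. For a finite set $D$ and $k \geq 1$, we write $D \to (\Ecal)_k$ if every coloring $g : D \to k$ has a $g$-homogeneous edge $E \subseteq D$.
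\begin{itemize}
\item[(i)] A set $X$ is \emph{$\Ecal$-large} if for every $k \geq 1$ there is a finite $D \subseteq X$ such that $D \to (\Ecal)_k$. The hypergraph $\Ecal$ is \emph{large} if $M$ is $\Ecal$-large.
\item[(ii)] A set $X$ is \emph{$\Ecal$-rich} if $X \setminus [0,b)$ includes an edge for every $b$.
\end{itemize}
\end{definition}

Thus the large hypergraphs are those of infinite chromatic number. The complete graph $[M]^2$ is large, and its rich sets are the infinite sets.

\begin{lemma}\label{lem:tail}
If $D \to (\Ecal)_{b+k}$ with $k \geq 1$, then $D \setminus [0,b) \to (\Ecal)_k$. In particular, every $\Ecal$-large set is $\Ecal$-rich.
\end{lemma}
\begin{proof}
Extend a $k$-coloring of $D \setminus [0,b)$ to $D$ by giving each element below $b$ a new color of its own. A homogeneous edge has at least two elements, so it avoids $[0,b)$.
\end{proof}

\begin{theorem}[Extension theorem]\label{thm:extension}
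Let $n \geq 1$ and assume $\BS_n(Z)$. Let $\Ecal$ be a large $\Delta_1(Z)$ hypergraph and let $A$ be a $\Sigma_n(Z)$ set. There is an $\Ecal$-rich set $G$, included in $A$ or disjoint from $A$, such that $\BS_n(Z \oplus G)$ holds.
\end{theorem}

The set $A$ is not assumed to be regular. The rest of this section deals with the case $n = 1$.

\subsection{Iterating without induction}

Under $\BS_1(W)$ alone, the iterates of a $\Delta_1(W)$ function may be defined only along a proper cut. They nevertheless form an unbounded set, which is all we need. We include a proof of this well-known fact.

\begin{lemma}\label{lem:orbit}
Assume $\BS_1(W)$. Let $Q$ be a $\Delta_1(W)$ set, let $x_0 \in Q$, and let $h : Q \to Q$ be a function with $\Delta_1(W)$ graph such that $h(x) > x$ for every $x \in Q$. There is an infinite $\Delta_1(W)$ set $O \subseteq Q$ with least element $x_0$, in which the element following any $x$ is $h(x)$.
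\end{lemma}
\begin{proof}
Call a finite subset of $Q$ an \emph{attempt} if its least element is $x_0$ and each of its non-maximal elements $x$ is followed by $h(x)$. Of two distinct attempts, one is an initial segment of the other, as one sees by considering the least element of their symmetric difference. Let $O$ be the union of the attempts. A number $x$ belongs to $O$ if and only if some attempt has maximum $x$, so $O$ is $\Delta_1(W)$ by (F1). Every attempt can be prolonged by one element, so each $x \in O$ is followed in $O$ by $h(x)$. If $O$ were bounded, it would be finite by (F1), and would have a maximum. Hence $O$ is infinite.
\end{proof}

We call $O$ the \emph{orbit} of $x_0$ under $h$. Since $O$ is regular, the intervals $[x,h(x))$ for $x \in O$ partition $M \setminus [0,x_0)$.

\subsection{The construction}

\begin{proof}[Proof of Theorem~\ref{thm:extension} for $n = 1$]
Write $A = \{x : (\exists y)\theta(x,y)\}$ with $\theta$ in $\Delta_0(Z)$, and let $A_u = \{x < u : (\exists y < u)\theta(x,y)\}$. These finite sets increase with $u$, and their union is $A$.

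\smallskip
\emph{Case 1: for every $b$, there is some $u$ such that $A_u \setminus [0,b)$ includes an edge.}
Let $h(b)$ be the least such $u$. Then $h(b) > b$. Let $O$ be the orbit of $0$ under $h$, and define $G$ by
\[
G \cap [b,h(b)) = A_{h(b)} \setminus [0,b) \qquad (b \in O).
\]
The set $G$ is $\Ecal$-rich and included in $A$. It is $\Delta_1(Z)$, so $\BS_1(Z \oplus G)$ holds.

\smallskip
\emph{Case 2: for some $b_0$, no set $A_u \setminus [0,b_0)$ includes an edge.}
Let $h(b)$ be the least $t > b$ such that $[b,t) \to (\Ecal)_2$, which exists by Lemma~\ref{lem:tail}. Let $O$ be the orbit of $b_0$ under $h$. Let $T$ be the set of binary strings $\sigma$ such that the set $F_\sigma = \{x < |\sigma| : \sigma(x) = 1\}$ has the following two properties:
\begin{itemize}
\item[(i)] $F_\sigma \cap A_{|\sigma|} = \emptyset$;
\item[(ii)] $F_\sigma \cap [b,h(b))$ includes an edge for every $b \in O$ such that $h(b) \leq |\sigma|$.
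\end{itemize}
This is a $\Delta_1(Z)$ tree. Given $u$, consider the string $\sigma$ of length $u$ such that $F_\sigma = [0,u) \setminus A_u$. Each interval occurring in (ii) includes an edge which is included in $A_u$ or disjoint from $A_u$. The first alternative is excluded by the choice of $b_0$. Hence $\sigma \in T$, and $T$ is infinite.

By Theorem~\ref{thm:path}, $T$ has a path $G$ such that $\BS_1(Z \oplus G)$ holds. This set is disjoint from $A$ by (i), and $\Ecal$-rich by (ii).
\end{proof}

\section{Postponing the instance by one jump}\label{sect:jump}

We now reduce the construction of a rich set preserving $\BS_{m+1}$ to the construction of a rich set, for another hypergraph, preserving $\BS_m$. The same construction will handle $\coh$ and $\emo_{<\infty}$, through the following notion.

\begin{definition}[Settling a coloring]
An infinite set $G$ \emph{settles} a coloring $c : [M]^2 \to \ell$ if there is a function $\lambda : M \to \ell$ such that
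\begin{itemize}
\item[(S1)] for every $b$ there is some $t \geq b$ such that $c(x,z) = \lambda(x)$ for all $x < b$ and all $z \in G \setminus [0,t)$;
\item[(S2)] $\lambda(x) \in \{c(x,y), \lambda(y)\}$ for all $x < y$ in $G$.
\end{itemize}
\end{definition}

\begin{theorem}\label{thm:jump}
Let $m \geq 1$ and assume $\BS_{m+1}(Z)$. Let $\Ecal$ be a large $\Delta_1(Z)$ hypergraph and let $c : [M]^2 \to \ell$ be a $\Delta_1(Z)$ coloring, where $\ell \in M$. There are a set $W$ and a large $\Delta_1(W)$ hypergraph $\Fcal$ such that
\begin{itemize}
\item[(i)] $\BS_m(W)$ holds and $Z'$ is $\Delta_1(W)$;
\item[(ii)] every $\Fcal$-rich set $K$ satisfying $\BS_m(W \oplus K)$ has an $\Ecal$-rich subset $G$ which settles $c$ and satisfies $\BS_{m+1}(Z \oplus G)$.
\end{itemize}
\end{theorem}

No instance of the pigeonhole principle occurs in this statement. Its proof occupies the remainder of the section.

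\subsection{The combinatorics of blocks}

Suppose we wish to decide $a$ many $\Sigma_1$ formulas about $G$, where $a$ may be nonstandard. Deciding them one after the other is a recursion of length $a$ relative to the jump, and this requires $\Sigma_2$ induction. Instead, we count the formulas made true by a finite set, and look for a finite set whose count cannot be raised within the reservoir.

\begin{definition}[Saturated set]
Let $v$ be a function from finite sets to numbers. A finite set $E$ is \emph{$v$-saturated over} a set $Y$ if $v(E \cup E') \leq v(E)$ for every finite $E' \subseteq Y$.
\end{definition}

The next lemma provides a saturated set for every coloring of an initial segment and every part of a partition of the remaining elements. Its proof uses only $\Sigma^0_1$ induction.

\begin{lemma}[Block lemma]\label{lem:block}
The following is provable in $\wkl$. Let $X$ be a set, let $a,k \geq 1$, and let $v$ be a function from finite sets to $[0,a]$. There are numbers $b,r$ and a partition $(Y_\nu : \nu < r)$ of $X \setminus [0,b)$ with the following property. For every $\nu < r$ and every coloring $g : X \cap [0,b) \to k$, some $g$-homogeneous set $E \subseteq X \cap [0,b)$ is $v$-saturated over $Y_\nu$.
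\end{lemma}
\begin{proof}
Say that a finite set $B \subseteq X \setminus [0,b)$ is \emph{$b$-active} if there is a coloring $g : X \cap [0,b) \to k$ such that
\begin{equation}\label{eq:active}
\text{for every $g$-homogeneous $E \subseteq X \cap [0,b)$, some $E' \subseteq B$ satisfies $v(E \cup E') > v(E)$.}
\end{equation}
We call $g$ a \emph{witness} for $B$. Being $b$-active is a $\Delta^0_1$ property, and it passes to larger finite subsets of $X \setminus [0,b)$. Taking $E = \emptyset$ shows that a $b$-active set is non-empty.

By the finite Ramsey theorem, fix $d$ such that every $k$-coloring of the pairs from $[0,d)$ has a homogeneous set of size $a+1$. Let $r = k^d$.

\smallskip
\emph{Claim: there is some $b$ such that for every $t > b$, some $r$-coloring of $X \cap [b,t)$ has no $b$-active color class.}

\smallskip
Suppose not. For each $b$, let $t(b)$ be the least $t > b$ such that every $r$-coloring of $X \cap [b,t)$ has a $b$-active color class. This function is total and $\Delta^0_1$, so it can be iterated. Let $b_0 = 0$ and $b_{i+1} = t(b_i)$ for $i < d$. The rest of the proof of the claim involves only finite objects, all bounded in terms of $b_d$, $d$ and $k$.

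For $i = d-1, d-2, \dots, 0$, in this order, we choose a $b_i$-active set $B_i \subseteq X \cap [b_i,b_{i+1})$ and a witness $g_i$ for it, so that
\[
B_i \text{ is $g_j$-homogeneous whenever } i < j < d.
\]
Suppose that $g_j$ has been chosen for all $j$ with $i < j < d$. These colorings are defined on $X \cap [b_i,b_{i+1})$, and the map $y \mapsto (g_j(y) : i < j < d)$ takes at most $r$ values there. As $b_{i+1} = t(b_i)$, one of its fibers is $b_i$-active. Let $B_i$ be such a fiber and let $g_i$ be a witness for it.

Color each pair $i < j < d$ by the value of $g_j$ on $B_i$. By the choice of $d$, there are indices $i_0 < \dots < i_a$ all of whose pairs have the same color. We define sets $E_s \subseteq \bigcup_{s' < s} B_{i_{s'}}$ such that $v(E_s) \geq s$, for $s \leq a+1$. Let $E_0 = \emptyset$. Suppose $E_s$ is defined, with $s \leq a$. The coloring $g_{i_s}$ takes one and the same value on all the sets $B_{i_{s'}}$ with $s' < s$, so $E_s$ is $g_{i_s}$-homogeneous. By~\eqref{eq:active}, some $E' \subseteq B_{i_s}$ satisfies $v(E_s \cup E') > v(E_s)$, and we let $E_{s+1} = E_s \cup E'$. In the end $v(E_{a+1}) > a$, a contradiction. This proves the claim.

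\smallskip
Fix $b$ as in the claim. Consider the strings $\tau$ over $[0,r)$ such that none of the sets $\{y \in X \cap [b,|\tau|) : \tau(y) = \nu\}$ is $b$-active. They form an infinite $r$-branching tree. By weak K\"onig's lemma it has a path. This yields a partition $(Y_\nu : \nu < r)$ of $X \setminus [0,b)$, possibly with empty parts, in which no part has a $b$-active finite subset.

Fix $\nu < r$ and $g : X \cap [0,b) \to k$, and suppose that no $g$-homogeneous set is $v$-saturated over $Y_\nu$. Then for each $g$-homogeneous $E$, there is a finite $E' \subseteq Y_\nu$ such that $v(E \cup E') > v(E)$. By $\Sigma^0_1$ bounding, these sets $E'$ can all be taken below a single number $t$. Then $Y_\nu \cap [0,t)$ is $b$-active with witness $g$, a contradiction.
\end{proof}

\subsection{Selecting a part}

From now on, fix $m$, $Z$, $\Ecal$ and $c : [M]^2 \to \ell$ as in Theorem~\ref{thm:jump}. By Theorem~\ref{thm:coded}, fix a set $R$ such that $\BS_{m+1}(R)$ holds, $R_0 = Z$, and
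\[
\Rcal = (M, \{R_i : i \in M\}) \models \wkl.
\]
Every $\Delta_1(Z)$ set belongs to $\Rcal$. Our reservoirs will be $\Ecal$-large members of $\Rcal$.

The block lemma serves all the parts of a partition, but does not tell which of them are large. This is a $\Pi_2$ question. We answer all such questions by choosing a single path. For a binary string $\sigma$, let
\[
R_{[\sigma]} = \{y : (\forall i < |\sigma|)[y \in R_i \leftrightarrow \sigma(i) = 1]\}.
\]
Let $T$ be the set of strings $\sigma$ such that $D \to (\Ecal)_{|\sigma|+1}$ for some finite $D \subseteq R_{[\sigma]}$. This set is closed under prefixes. It is $\Sigma_1(R)$, hence $\Delta_1(R')$.

The tree $T$ is infinite. Indeed, given $u$, take a finite set $D$ such that $D \to (\Ecal)_{(u+1)2^u}$. The sets $D \cap R_{[\sigma]}$ with $|\sigma| = u$ partition $D$. If each of them had a $(u+1)$-coloring without a homogeneous edge, then using disjoint sets of colors would give a $(u+1)2^u$-coloring of $D$ without a homogeneous edge. So $T$ contains a string of length $u$.

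By (F2), $\BS_m(R')$ holds. By Theorem~\ref{thm:path}, $T$ has a path $P$ such that
\[
W = R' \oplus P
\]
satisfies $\BS_m(W)$. By (F3), all $\Sigma_1(R)$ and $\Pi_1(R)$ relations are $\Delta_1(W)$. In particular $Z$ and $Z'$ are $\Delta_1(W)$, which gives clause (i) of Theorem~\ref{thm:jump}.

\begin{lemma}\label{lem:select}\leavevmode
\begin{itemize}
\item[(i)] If $P(i) = 1$, then $R_i$ is $\Ecal$-large.
\item[(ii)] If $R_i = M$, then $P(i) = 1$.
\item[(iii)] If $P(i) = 1$ and $(Y_\nu : \nu < r)$ is a partition of $R_i$ belonging to $\Rcal$, then there are $j$ and $\nu < r$ such that $P(j) = 1$ and $R_j = Y_\nu$.
\end{itemize}
\end{lemma}
\begin{proof}
If $P(i) = 1$, then $R_{[P \uh u]} \subseteq R_i$ for every $u > i$, so (i) follows from the definition of $T$. Each $R_{[P \uh u]}$ is non-empty, which gives (ii).

For (iii), every $Y_\nu$ is a column of $R$, and the relation $R_j = Y_\nu$ is $\Pi_1(R)$. By $\BS_2(R)$, there is some $u > i$ such that every $Y_\nu$ has an index below $u$. Take $y \in R_{[P \uh u]}$. Then $y \in R_i$, so $y \in Y_\nu = R_j$ for some $\nu < r$ and $j < u$. By definition of $R_{[P \uh u]}$, $P(j) = 1$.
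\end{proof}

\subsection{The forcing notion}

For a finite set $F$, let $\halt(e,F)$ be the $\Delta_1(Z)$ relation
\[
J(e, (Z \oplus F) \uh \max F),
\]
with the convention $\max \emptyset = 0$. It has the following two properties.
\begin{itemize}
\item[(H1)] If $\halt(e,F)$ and $F < E$, then $\halt(e, F \cup E)$.
\item[(H2)] If $G$ is regular and infinite, then $e \in (Z \oplus G)'$ if and only if $\halt(e, G \cap [0,t))$ for some $t$.
\end{itemize}

A Mathias condition consists of a finite approximation and a reservoir. Since we treat all finite approximations in parallel, we only record a bound for them.

\begin{definition}[Condition]
A \emph{condition} is a number $\alpha = \langle p,i \rangle$ such that $P(i) = 1$ and $R_i \cap [0,p) = \emptyset$. We write $p_\alpha = p$ and $X_\alpha = R_i$.
\end{definition}

We use the usual pairing function, so $p_\alpha \leq \alpha$. A condition $\alpha$ stands for all the Mathias conditions $(F,X_\alpha)$ with $F \subseteq [0,p_\alpha)$.

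\begin{definition}[Deciding set]\label{def:deciding}
Given two conditions $\alpha$ and $\beta$, let $\Fcal(\alpha,\beta)$ be the collection of the finite sets $E \subseteq X_\alpha \cap [p_\alpha,p_\beta)$ such that
\begin{itemize}
\item[(a)] $E$ includes an edge of $\Ecal$;
\item[(b)] $c$ is constant on $E \times X_\beta$;
\item[(c)] for every $e < p_\alpha$, every finite $F \subseteq [0,p_\alpha)$ and every finite $E' \subseteq X_\beta$,
\[
\halt(e, F \cup E \cup E') \ \text{ implies } \ \halt(e, F \cup E).
\]
\end{itemize}
\end{definition}

By (a), $\Fcal(\alpha,\beta)$ is a hypergraph. Clause (c) says that, whatever was chosen below $p_\alpha$, adding $E$ and continuing inside $X_\beta$ decides the first $p_\alpha$ bits of the jump.

\begin{definition}[Successor]\label{def:successor}
A condition $\beta$ is a \emph{successor} of a condition $\alpha$ if
\begin{itemize}
\item[(i)] $p_\beta > \alpha$ and $X_\beta \subseteq X_\alpha$;
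\item[(ii)] $c(x,\cdot)$ is constant on $X_\beta$ for every $x < p_\alpha$;
\item[(iii)] $X_\alpha \cap [p_\alpha,p_\beta) \to (\Fcal(\alpha,\beta))_{p_\alpha+1}$.
\end{itemize}
\end{definition}

The set of conditions is $\Delta_1(W)$. The relation $E \in \Fcal(\alpha,\beta)$ and clauses (i) and (ii) are given by $\Pi_1(R)$ formulas, so they are $\Delta_1(W)$. Clause (iii) only adds bounded quantifiers. Therefore the successor relation is $\Delta_1(W)$, by (F1).

\begin{lemma}[Progress]\label{lem:progress}
Every condition has a successor.
\end{lemma}
\begin{proof}
Fix a condition $\alpha$, and write $p = p_\alpha$ and $X = X_\alpha$. Consider the following list of properties of a finite set $E$:
\begin{itemize}
\item ``$E$ includes an edge of $\Ecal$'';
\item ``$\halt(e, F \cup E)$'', one for each $e < p$ and each finite $F \subseteq [0,p)$.
\end{itemize}
The list has length $a = 1 + p2^p$. Let $v(E)$ be the number of its entries which are true of $E$. The function $v$ is $\Delta_1(Z)$, so it belongs to $\Rcal$. If $E < E'$ are finite subsets of $X$, then by (H1) every entry true of $E$ is true of $E \cup E'$. Consequently,
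\begin{equation}\label{eq:same}
\text{if moreover $v(E \cup E') \leq v(E)$, then the same entries are true of $E$ and of $E \cup E'$.}
\end{equation}

Apply the block lemma in $\Rcal$ to $X$, $a$, $v$ and $k = (p+1)\ell$. We obtain a number $b$ and a partition $(Y_\nu : \nu < r)$ of $X \setminus [0,b)$. Fix $q > \max(b,\alpha)$. For $\nu < r$ and $\rho : [0,q) \to \ell$, let
\[
Y_{\nu,\rho} = \{y \in Y_\nu : y \geq q \wedge (\forall x < q)\ c(x,y) = \rho(x)\}.
\]
Together with $X \cap [0,q)$, these sets form a finite partition of $X$ which belongs to $\Rcal$. By Lemma~\ref{lem:select}, one of its parts equals $R_j$ for some $j$ with $P(j) = 1$, and this part is $\Ecal$-large. By Lemma~\ref{lem:tail} it is $\Ecal$-rich, hence infinite, so it is one of the sets $Y_{\nu,\rho}$. Fix these $\nu$ and $\rho$.

The number $\beta = \langle q,j \rangle$ is a condition satisfying clauses (i) and (ii) of Definition~\ref{def:successor}. To check clause (iii), fix a coloring $g : X \cap [p,q) \to p+1$. Since $X \cap [0,p) = \emptyset$ and $b < q$, the map $x \mapsto (g(x),\rho(x))$ is a $k$-coloring of $X \cap [0,b)$. Hence some $E \subseteq X \cap [0,b)$ is homogeneous for both $g$ and $\rho$, and $v$-saturated over $Y_\nu$. In particular, $E$ is $v$-saturated over $X_\beta$, and $E < X_\beta$.

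It remains to see that $E \in \Fcal(\alpha,\beta)$. The set $X_\beta$ includes an edge $E'$ of $\Ecal$. Thus $E \cup E'$ includes an edge, and so does $E$ by~\eqref{eq:same}. This is clause (a). Clause (b) holds because $E$ is $\rho$-homogeneous and $X_\beta = Y_{\nu,\rho}$. Clause (c) follows from~\eqref{eq:same}.
\end{proof}

\subsection{Construction}

\begin{proof}[Proof of Theorem~\ref{thm:jump}]
We have already defined $W$ and verified clause (i).

\smallskip
\emph{The hypergraph}.
By Lemma~\ref{lem:select}(ii), there is a condition $\alpha_0$ with $p_{\alpha_0} = 0$ and $X_{\alpha_0} = M$. For a condition $\alpha$, let $\alpha^+$ be its least successor, which exists by Lemma~\ref{lem:progress} and (F1). The map $\alpha \mapsto \alpha^+$ has a $\Delta_1(W)$ graph, and
\[
p_\alpha \leq \alpha < p_{\alpha^+} \leq \alpha^+.
\]
Let $O$ be the orbit of $\alpha_0$, given by Lemma~\ref{lem:orbit}. By these inequalities, the numbers $p_\alpha$ for $\alpha \in O$ increase with $\alpha$ and are unbounded. Since $O$ is regular, the intervals $I_\alpha = [p_\alpha,p_{\alpha^+})$ for $\alpha \in O$ partition $M$. The function sending $x$ to the $\alpha \in O$ with $x \in I_\alpha$ is $\Delta_1(W)$.

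Moreover, $X_\beta \subseteq X_\alpha$ whenever $\alpha \leq \beta$ are in $O$. This follows by $\Pi_1(R)$ induction along the finite set $O \cap [\alpha,\beta]$, which is available by (F2).

Let
\[
\Fcal = \bigcup_{\alpha \in O} \Fcal(\alpha,\alpha^+).
\]
The edges of $\Fcal(\alpha,\alpha^+)$ are subsets of $I_\alpha$, so $\Fcal$ is $\Delta_1(W)$. It is large by clause (iii) of Definition~\ref{def:successor}, since the numbers $p_\alpha$ are unbounded.

\smallskip
\emph{The solution}.
Let $K$ be an $\Fcal$-rich set such that $V = W \oplus K$ satisfies $\BS_m(V)$. For $\alpha \in O$, let $E_\alpha$ be the edge of $\Fcal(\alpha,\alpha^+)$ of least code which is included in $K$, and let $E_\alpha = \emptyset$ if there is no such edge. Define
\[
G = \bigcup_{\alpha \in O} E_\alpha.
\]
Each $E_\alpha$ is found by a bounded search and $G \cap I_\alpha = E_\alpha$. Hence $G$ is a $\Delta_1(V)$ subset of $K$, and in particular it is regular. Since $K$ is $\Fcal$-rich, $E_\alpha \neq \emptyset$ for unboundedly many $\alpha \in O$. By clause (a) of Definition~\ref{def:deciding}, $G$ is therefore $\Ecal$-rich. As the reservoirs decrease,
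\begin{equation}\label{eq:tail}
G \setminus [0,p_\alpha) \subseteq X_\alpha \qquad (\alpha \in O).
\end{equation}

\smallskip
\emph{The jump}.
We claim that if $\alpha \in O$, $E_\alpha \neq \emptyset$ and $e < p_\alpha$, then
\begin{equation}\label{eq:jump}
e \in (Z \oplus G)' \ \text{ if and only if } \ \halt(e, G \cap [0,p_{\alpha^+})).
\end{equation}
The implication from right to left holds by (H2). Conversely, suppose that $e \in (Z \oplus G)'$. By (H1) and (H2), $\halt(e, G \cap [0,t))$ holds for some $t \geq p_{\alpha^+}$. Write $G \cap [0,t) = F \cup E_\alpha \cup E'$, where $F = G \cap [0,p_\alpha)$ and $E' = G \cap [p_{\alpha^+},t)$. Both sets are finite, and $E' \subseteq X_{\alpha^+}$ by~\eqref{eq:tail}. Clause (c) of Definition~\ref{def:deciding} gives $\halt(e, F \cup E_\alpha)$, as required.

For every $e$, there is an $\alpha$ to which~\eqref{eq:jump} applies. Hence both $(Z \oplus G)'$ and its complement are $\Sigma_1(V)$. By (F3), $\BS_{m+1}(Z \oplus G)$ holds.

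\smallskip
\emph{The coloring}.
Given $x$, take $\alpha \in O$ with $x < p_\alpha$, and let $\lambda(x)$ be the constant value of $c(x,\cdot)$ on $X_{\alpha^+}$. This does not depend on $\alpha$, because the reservoirs are non-empty and decreasing. Property (S1) follows from~\eqref{eq:tail}, with $t = p_{\alpha^+}$ for any $\alpha \in O$ such that $p_\alpha \geq b$.

For (S2), let $x < y$ be in $G$, with $x \in E_\alpha$. By clause (b) of Definition~\ref{def:deciding}, $c$ has a constant value on $E_\alpha \times X_{\alpha^+}$. As later reservoirs are included in $X_{\alpha^+}$, $\lambda$ takes this value on all of $E_\alpha$. If $y \in E_\alpha$, then $\lambda(x) = \lambda(y)$. Otherwise $y \in X_{\alpha^+}$ by~\eqref{eq:tail}, and $\lambda(x) = c(x,y)$. Thus $G$ settles $c$.
\end{proof}

\section{Conservation of combined principles}\label{sect:combined}

We now have the tools to add a solution to any instance of the principles of Theorem~\ref{thm:main} while preserving $\BS^0_n$. We treat the principles separately, and then interleave them.

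\subsection{The higher levels}

\begin{proof}[Proof of Theorem~\ref{thm:extension}]
We proceed by external induction on $n$, for all $Z$, $\Ecal$ and $A$ simultaneously. The case $n = 1$ was proved in Section~\ref{sect:first}.

Suppose that the theorem holds for $m \geq 1$. Assume $\BS_{m+1}(Z)$, let $\Ecal$ be a large $\Delta_1(Z)$ hypergraph, and let $A$ be $\Sigma_{m+1}(Z)$. Apply Theorem~\ref{thm:jump}, with a constant coloring, to obtain $W$ and $\Fcal$. Since $Z'$ is $\Delta_1(W)$, the set $A$ is $\Sigma_m(W)$ by (F3).

The induction hypothesis, applied to $W$, $\Fcal$ and $A$, gives an $\Fcal$-rich set $K$, included in $A$ or disjoint from $A$, such that $\BS_m(W \oplus K)$ holds. By clause (ii) of Theorem~\ref{thm:jump}, some $\Ecal$-rich set $G \subseteq K$ satisfies $\BS_{m+1}(Z \oplus G)$. Being a subset of $K$, it is included in $A$ or disjoint from $A$.
\end{proof}

\subsection{Cohesiveness and the Erd\H{o}s-Moser theorem}

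The first clause of the next lemma is known~\cite{CSY1,Belanger}. We derive it along with the second one.

\begin{lemma}\label{lem:cohem}
Let $n \geq 2$ and assume $\BS_n(Z)$.
\begin{itemize}
\item[(i)] Every $\Delta_1(Z)$ sequence of sets has a cohesive set $G$ such that $\BS_n(Z \oplus G)$ holds.
\item[(ii)] For every $\ell \in M$, every $\Delta_1(Z)$ coloring $c : [M]^2 \to \ell$ has an infinite fallow set $H$ such that $\BS_n(Z \oplus H)$ holds.
\end{itemize}
\end{lemma}
\begin{proof}
Given a $\Delta_1(Z)$ coloring $c$, apply Theorem~\ref{thm:jump} with $m = n-1$ and $\Ecal = [M]^2$. The set $K = M$ is $\Fcal$-rich by Lemma~\ref{lem:tail}, and satisfies $\BS_m(W \oplus K)$. We thus obtain an infinite set $G$ which settles $c$ and satisfies $\BS_n(Z \oplus G)$.

For (i), given a sequence $(C_x : x \in M)$, let $c(x,y) = 1$ if $y \in C_x$ and $c(x,y) = 0$ otherwise, for $x < y$. Then $G$ is cohesive by (S1).

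For (ii), let $F \subseteq G$ be finite and fallow. By (S1), there is some $z \in G$ above $F$ such that $c(x,z) = \lambda(x)$ for all $x \in F$. For $x < y$ in $F$, (S2) gives
\[
c(x,z) = \lambda(x) \in \{c(x,y),\lambda(y)\} = \{c(x,y),c(y,z)\}.
\]
Hence $F \cup \{z\}$ is fallow. The $\Delta_1(Z \oplus G)$ sets form a model of $\rca$. In this model, we can start from the empty set and, by primitive recursion, repeatedly add the least element of $G$ above the current set which keeps it fallow. The resulting set $H$ is infinite, fallow and $\Delta_1(Z \oplus G)$. By (F1), $\BS_n(Z \oplus H)$ holds.
\end{proof}

\subsection{The conservation}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $\rca + \BS^0_n$ does not prove the sentence $(\forall X)\varphi(X)$, where $\varphi$ is arithmetical. Take a countable model $(M,S)$ of $\rca + \BS^0_n$ and a set $Z_0 \in S$ such that $\neg\varphi(Z_0)$ holds.

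We define sets $Z_j$ satisfying $\BS_n(Z_j)$, for standard $j$. At step $j$, we consider one of the following objects, add a solution $G_j$, and let $Z_{j+1} = Z_j \oplus G_j$.
\begin{itemize}
\item For a $\Sigma_n(Z_j)$ set, we use Theorem~\ref{thm:extension} with $\Ecal = [M]^2$.
\item For a $\Delta_1(Z_j)$ instance of $\coh$ or of $\emo_{<\infty}$, we use Lemma~\ref{lem:cohem}.
\item For an infinite $\Delta_1(Z_j)$ binary tree, we use Theorem~\ref{thm:path}.
\end{itemize}
Only countably many objects are available at each step, and they remain available afterwards. We can therefore arrange that each of them is eventually considered.

Let $S^*$ be the collection of the sets which are $\Delta_1(Z_j)$ for some $j$. Finitely many members of $S^*$ are $\Delta_1$ in a single $Z_j$, so $(M,S^*) \models \rca + \BS^0_n$ by (F2). By (F1), every $\Sigma^0_n$ formula with parameters in $S^*$ defines a $\Sigma_n(Z_j)$ set for some $j$. Hence $(M,S^*)$ satisfies $\sub{n}$, as well as $\coh$, $\emo_{<\infty}$ and weak K\"onig's lemma. It contains $Z_0$ and has the same first-order universe as $(M,S)$, so it satisfies $\neg\varphi(Z_0)$. Therefore the theory of Theorem~\ref{thm:main} does not prove $(\forall X)\varphi(X)$.
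\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:fo}]
By the equivalence between $\gst$ and $\coh \wedge \sub{2}$~\cite{Benham}, all the theories under consideration are included in the theory of Theorem~\ref{thm:main} for $n = 2$. Their first-order consequences are thus provable in $\rca + \BS^0_2$. They are provable in $\BS_2$, since the $\Delta_1$ sets of a model of $\BS_2$ form a model of $\rca + \BS^0_2$.

Conversely, $\gst$ and $\sub{2}$ imply $\dsub{2}$, which implies $\BS^0_2$ by~\cite{CLY}. Likewise, $\emo_{<\infty}$ implies $\emo$, which implies $\BS^0_2$ by~\cite{Kreuzer}.
\end{proof}

\subsection{Beyond the second level}

For $n = 2$, the bounding scheme in Theorem~\ref{thm:main} follows from the subset principle, and this is why we obtain the exact first-order part. For $n \geq 3$, Theorem~\ref{thm:main} and the non-conservation result of~\cite{LLM} show that $\BS^0_n$ is the least bounding scheme which proves, over $\rca$, all the $\Pi^1_1$ consequences of $\sub{n}$. They do not provide an axiomatization of these consequences, and we leave this problem open.

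\begin{question}
What is the first-order part of $\rca + \sub{n}$ for $n \geq 3$?
\end{question}

\begin{thebibliography}{99}

\bibitem{Belanger} D.~R. Belanger. Conservation theorems for the cohesiveness principle. Preprint, 2022.

\bibitem{Benham} H.~Benham, A.~DeLapo, D.~D. Dzhafarov, R.~Solomon and J.~D. Villano. The Ginsburg-Sands theorem and computability theory. \emph{Adv. Math.} 444, 2024.

\bibitem{CJS} P.~A. Cholak, C.~G. Jockusch and T.~A. Slaman. On the strength of Ramsey's theorem for pairs. \emph{J. Symbolic Logic} 66, 2001.

\bibitem{CLY} C.~T. Chong, S.~Lempp and Y.~Yang. On the role of the collection principle for $\Sigma^0_2$-formulas in second-order reverse mathematics. \emph{Proc. Amer. Math. Soc.} 138, 2010.

\bibitem{CSY1} C.~T. Chong, T.~A. Slaman and Y.~Yang. $\Pi^1_1$-conservation of combinatorial principles weaker than Ramsey's theorem for pairs. \emph{Adv. Math.} 230, 2012.

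\bibitem{CSY2} C.~T. Chong, T.~A. Slaman and Y.~Yang. The inductive strength of Ramsey's theorem for pairs. \emph{Adv. Math.} 308, 2017.

\bibitem{Dorais} F.~G. Dorais. A variant of Mathias forcing that preserves $\aca$. \emph{Arch. Math. Logic} 51, 2012.

\bibitem{Hajek} P.~H\'ajek. Interpretability and fragments of arithmetic. In \emph{Arithmetic, Proof Theory, and Computational Complexity}. Oxford University Press, 1993.

\bibitem{HP} P.~H\'ajek and P.~Pudl\'ak. \emph{Metamathematics of First-Order Arithmetic}. Springer, 1993.

\bibitem{Hirst} J.~L. Hirst. \emph{Combinatorics in Subsystems of Second Order Arithmetic}. PhD thesis, Pennsylvania State University, 1987.

\bibitem{IY} H.~Ikari and K.~Yokoyama. Low-like basis theorems for Ramsey's theorem for pairs in first-order arithmetic. arXiv:2601.07569, 2026.

\bibitem{KY} L.~A. Ko{\l}odziejczyk and K.~Yokoyama. Some upper bounds on ordinal-valued Ramsey numbers for colourings of pairs. \emph{Selecta Math.} 26, 2020.

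\bibitem{Kreuzer} A.~P. Kreuzer. Primitive recursion and the chain antichain principle. \emph{Notre Dame J. Formal Logic} 53, 2012.

\bibitem{LLM} Q.~Le Hou\'erou, L.~Levy Patey and A.~Mimouni. The reverse mathematics of the pigeonhole hierarchy. arXiv:2407.01236, 2024.

\bibitem{LLY1} Q.~Le Hou\'erou, L.~Levy Patey and K.~Yokoyama. Conservation of Ramsey's theorem for pairs and well-foundedness. arXiv:2402.11616, 2024.

\bibitem{LLY2} Q.~Le Hou\'erou, L.~Levy Patey and K.~Yokoyama. $\Pi^0_4$ conservation of Ramsey's theorem for pairs. arXiv:2404.18974, 2024.

\bibitem{Mileti} J.~R. Mileti. \emph{Partition Theorems and Computability Theory}. PhD thesis, University of Illinois at Urbana-Champaign, 2004.

\bibitem{MP1} B.~Monin and L.~Patey. Pigeons do not jump high. arXiv:1803.09771, 2018.

\bibitem{MP2} B.~Monin and L.~Patey. The weakness of the pigeonhole principle under hyperarithmetical reductions. arXiv:1905.08425, 2019.

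\bibitem{PateyDom} L.~Patey. Dominating the Erd\H{o}s-Moser theorem in reverse mathematics. \emph{Ann. Pure Appl. Logic} 168, 2017.

\bibitem{PateyOVW} L.~Patey. The first-order part of the Ordered Variable Word theorem. arXiv:2610.27643, 2026.

\bibitem{PY} L.~Patey and K.~Yokoyama. The proof-theoretic strength of Ramsey's theorem for pairs and two colors. \emph{Adv. Math.} 330, 2018.

\bibitem{Simpson} S.~G. Simpson. \emph{Subsystems of Second Order Arithmetic}. Second edition, Cambridge University Press, 2009.

\bibitem{SS} S.~G. Simpson and R.~L. Smith. Factorization of polynomials and $\Sigma^0_1$ induction. \emph{Ann. Pure Appl. Logic} 31, 1986.

\bibitem{TY} H.~Towsner and K.~Yokoyama. Erd\H{o}s-Moser and $\IS_2$. arXiv:1807.04452, 2018.

\end{thebibliography}

\end{document}
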